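\documentclass[11pt]{article}

\usepackage{times}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled, vlined, linesnumbered]{algorithm2e}
\usepackage{xcolor}
\usepackage{booktabs}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=black]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}

\newcommand{\gray}[1]{\textcolor{gray}{#1}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Var}{\mathbf{Var}}
\renewcommand{\Pr}{\mathbf{Pr}}
\newcommand{\eps}{\epsilon}
\newcommand{\tO}{\widetilde{O}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\Ent}{\mathbf{H}}
\newcommand{\Inf}{\mathbf{I}}
\newcommand{\Vis}{\mathcal{V}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\norm}[1]{\lVert #1 \rVert}
\newcommand{\head}[1]{\vspace{2mm}\noindent{\bf #1\ }}

\begin{document}

\title{Tight Sketching Bounds for the Matching Size of\\ Sparse Graphs in Dynamic Streams}
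\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the estimation of the maximum matching size of an $n$-vertex graph of arboricity $\alpha$ in one pass over a stream of edge insertions and deletions. We give a linear sketch that achieves an $(\alpha+2)(1+\eps)$-approximation in $\tO(n^{4/7})$ space, and we prove that every linear sketch with a constant approximation ratio needs $\widetilde\Omega(n^{4/7})$ bits, even on forests. The best previous bounds were $\tO(n^{2/3})$ and $\Omega(\sqrt n)$.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Forests, planar graphs, and all proper minor-closed families have bounded arboricity. A graph of this kind has $O(n)$ edges, yet its maximum matching may have $\Omega(n)$ edges. An algorithm with sublinear memory therefore cannot output a large matching, and the natural task is to estimate its size. Esfandiari et al.~\cite{EHLMO18} initiated the study of this task in data streams. When edges are only inserted, polylogarithmic space suffices for a constant-factor approximation~\cite{CJMM17,MV18}.

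Deletions make the problem much harder, and its complexity has been open for a decade. The one-pass upper bound stood at $\tO(n^{4/5})$~\cite{CCE16,BGM19} until McGregor~\cite{McG26} lowered it to $\tO(n^{2/3})$ in September 2026. The best lower bound is $\Omega(\sqrt n)$~\cite{AKL17}, a value that is attained with three passes~\cite{KMST24}. This paper addresses the remaining gap:
\begin{quote}
\emph{What is the right space exponent for estimating the matching size of a bounded-arboricity graph in one pass over a dynamic stream?}
\end{quote}
We show that for linear sketches the answer is $4/7$.

Our algorithm builds on an idea that Liu and Zhang~\cite{LZ26} used for degree statistics of similarity graphs. They classify nodes as high-degree or low-degree by means of a random \emph{witness set}, and they treat the two classes with different estimators. They also save a pass by storing low-degree candidates before the classes are known and filtering them afterwards. We apply this idea to both endpoints of an edge at once.

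\head{The Computational Model.}
The input is a sequence of edge insertions and deletions on the vertex set $[n]$, fixed independently of the algorithm's random bits. The final graph $G$ is simple and has arboricity at most $\alpha$; in particular, any $t$ vertices span at most $\alpha t$ edges. The algorithm knows $n$ and $\alpha$. Nothing is assumed about the intermediate graphs.

A \emph{linear sketch of size $s$} is a random map $\phi$ from vertex pairs to an abelian group $\GG$, together with a decoder. The map is extended to graphs by $\phi(G)=\sum_{e\in G}\phi(e)$ and takes at most $2^s$ values on simple graphs. The decoder sees $\phi$ and $\phi(G)$. This definition covers sketches over the integers, over finite fields, and any combination of these.

\head{Notation and Conventions.}
We write $m$ for the number of edges of $G$, $d_v$ for the degree of $v$, and $\mu=\mu(G)$ for the maximum matching size. For a vertex set $X$, the graph $G-X$ is obtained by removing $X$, and $e(G-X)$ is its number of edges. Let $(x)_+=\max\{x,0\}$. A \emph{$c$-approximation} is a number in $[\mu,c\mu]$.

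Space is measured in bits, and $\tO(\cdot)$ hides factors polynomial in $\alpha$, $1/\eps$, and $\log n$. The abbreviation w.h.p.\ means with probability $1-1/\mathrm{poly}(n)$. The letter $C$ denotes a sufficiently large constant.

\head{Our Results.}
Section~\ref{sec:algo} proves the following upper bound.
\begin{itemize}
\item For any $\eps\in(0,1)$, a one-pass algorithm computes an $(\alpha+2)(1+\eps)$-approximation w.h.p.\ in $\tO(n^{4/7})$ space. The algorithm is a linear sketch.
\end{itemize}
Section~\ref{sec:lb} proves the matching lower bound.
\begin{itemize}
\item For any $1\le c\le n^{1/15}$, a linear sketch that gives a $c$-approximation with probability $2/3$ has size $\Omega\big(n^{4/7}/(c^2\log^{11}n)\big)$. This holds even if $G$ is a disjoint union of stars and isolated vertices.
\end{itemize}

Table~\ref{tab:summary} compares these bounds with earlier ones. The upper bound keeps the approximation ratio of~\cite{McG26} and is also smaller than the two-pass bound of~\cite{KMST24}. Together with the three-pass bound of~\cite{KMST24}, the lower bound shows that additional passes give a polynomial advantage over a single sketch.

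Our lower bound is a theorem about linear sketches. The reductions of~\cite{LNW14,AHLW16} transfer such bounds to one-pass algorithms that must handle streams of unbounded length with unbounded intermediate multiplicities. The earlier $\Omega(\sqrt n)$ bound relies on the same transfer. We prove nothing about algorithms that exploit restrictions on the stream; for some problems, such algorithms do beat sketches~\cite{KP20}.

\begin{table}[t]
\centering
\begin{tabular}{@{}llll@{}}
\toprule
Source & Passes & Ratio & Space\\
\midrule
\cite{CCE16,BGM19} & 1 & $O(\alpha)$ & $\tO(n^{4/5})$\\
\cite{McG26} & 1 & $(\alpha+2)(1+\eps)$ & $\tO(n^{2/3})$\\
\cite{KMST24} & 2 & $(\alpha+2)(1+\eps)$ & $\tO(n^{3/5})$\\
\cite{KMST24} & 3 & $(\alpha+2)(1+\eps)$ & $\tO(n^{1/2})$\\
Theorem~\ref{thm:upper} & 1 & $(\alpha+2)(1+\eps)$ & $\tO(n^{4/7})$\\
\addlinespace
\cite{AKL17} & 1 & $c$, for arboricity $O(c)$ & $\Omega(n^{1/2}/c^{5/2})$\\
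Theorem~\ref{thm:lower} (linear sketches) & 1 & $c$, for forests & $\widetilde\Omega(n^{4/7}/c^2)$\\
\bottomrule
\end{tabular}
\caption{Bounds for estimating the matching size in dynamic streams.}
\label{tab:summary}
\end{table}

\subsection{Related Work}

\noindent{\bf Matching Size in Sparse Graphs.\ }
Estimating $\mu$ by counting high-degree vertices and edges between low-degree vertices goes back to~\cite{EHLMO18}. We start from a degree statistic of Bury et al.~\cite{BGM19}. The closest work is that of McGregor~\cite{McG26}, who estimates this statistic by combining CountSketch with the recursive sketches of Braverman and Ostrovsky~\cite{BO13}.

For $n^{3/7}<\mu\le n^{4/7}$ our algorithm is his estimator with a different sketch width, and we reuse his recursion elsewhere. The gain comes from smaller and larger $\mu$. For small $\mu$, earlier algorithms recover a whole matching with the $\tO(\mu^2)$-space sketch of Chitnis et al.~\cite{CCE16}. We use an unbalanced form of their sketch on vertex samples, which costs $\tO(\mu^{4/3})$.

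\head{Witness Sampling.}
In~\cite{LZ26} the nodes arrive one at a time and are compared with stored witnesses. That paper does not consider matchings or edge streams. In our setting the adjacencies to the witnesses must themselves be sketched, and their cost is one of the terms that determine the exponent.

\head{Lower Bound Techniques.}
The bound of~\cite{AKL17} goes through simultaneous communication. We work directly with the distribution of the sketch. The proof uses the submodularity of the entropy of sums~\cite{KV83}, the comparison between information and Hellinger distance from~\cite{BJKS04}, polynomial extrapolation, and a discrete form of Glaeser's inequality for nonnegative functions.

\section{Algorithms}
\label{sec:algo}

We use three standard tools.
\begin{itemize}
\item \emph{Sparse recovery} (see~\cite{CF14}). A linear sketch of size $\tO(w)$ w.h.p.\ returns an integer vector exactly if it has at most $w$ nonzero entries, and reports failure otherwise.
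\item \emph{CountSketch}~\cite{CCF04}. A linear sketch of width $w$ and size $\tO(w)$ w.h.p.\ estimates all entries of a vector within $R/\sqrt w$. Here $R$ is the $\ell_2$ norm of the vector after its $w$ largest entries are removed.
\item \emph{Samples}. A \emph{sample of rate $a$} contains each element with probability $a$, and is defined by a $\Theta(\log n)$-wise independent hash function. Its intersection with a fixed set $S$ w.h.p.\ has size $a|S|\pm O(\sqrt{a|S|\log n}+\log n)$~\cite{BR94}. We ignore the rounding of rates.
\end{itemize}
Throughout this section, let
\[
D=\alpha+1,\qquad \eta=\eps/20,\qquad T=\lceil 10\alpha^2/\eta\rceil .
\]

\subsection{A Statistic That Tolerates Approximate Classification}

\begin{lemma}[\cite{BGM19}; see also {\cite{McG26}}]
\label{lem:bury}
If $G$ has arboricity at most $\alpha$, then $Q(G)=m-\sum_v(d_v-D)_+$ satisfies $\mu\le Q(G)\le(\alpha+2)\mu$.
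\end{lemma}

The endpoints of a maximum matching form a vertex cover of size $2\mu$, which we call \emph{the cover}. Let $H=\{v: d_v>D\}$. If $j$ vertices of $H$ lie outside the cover, then $(\alpha+2)j\le\alpha(j+2\mu)$. Hence
\begin{equation}
\label{eq:H}
|H|\le(\alpha+2)\mu .
\end{equation}

Edges between high-degree vertices are hard to observe, so we replace $Q$ by a statistic that does not depend on them.

\begin{definition}
A \emph{split} consists of a set $X$ of vertices of degree at least $T$ and, for each $v\notin X$, an integer $d'_v$ with $\deg_{G-X}(v)\le d'_v\le d_v$. With $y_v=(d'_v-D)_+$, its \emph{value} is
\[
S=e(G-X)+D|X|-\sum_{v\notin X}y_v .
\]
\end{definition}

\begin{lemma}
\label{lem:split}
Every split satisfies $\mu\le S\le(\alpha+2)(1+\eta)\mu$.
\end{lemma}

\begin{proof}
The value is nonincreasing in each $d'_v$. When $d'_v=d_v$ for all $v\notin X$, it equals $Q(G)$ plus the number of edges inside $X$. This gives the lower bound. When $d'_v=\deg_{G-X}(v)$ for all $v\notin X$, it equals $Q(G-X)+D|X|$, which is at most $(\alpha+2)(\mu(G-X)+|X|)$.

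It remains to show that $\mu(G-X)+|X|\le(1+\eta)\mu$. Take a maximum matching of $G-X$ and extend it greedily by edges with exactly one endpoint in $X$. Let $X'$ be the set of vertices of $X$ left unmatched. Then $\mu\ge\mu(G-X)+|X|-|X'|$. Every neighbor of $X'$ is matched or lies in $X$. The edges at $X'$ therefore lie inside a set of at most $|X|+2\mu\le(\alpha+4)\mu$ vertices. Thus $T|X'|\le2\alpha(\alpha+4)\mu$, and $|X'|\le\eta\mu$.
\end{proof}

\subsection{Matching Size Estimation}

For each guess $k\in\{1,2,4,\dots\}$ with $k\le n$, Algorithm~\ref{alg:main} estimates the value of a split within $\eta k$, provided that $\mu\le k$. We call $k$ \emph{small} if $k\le n^{3/7}$, \emph{large} if $k>n^{4/7}$, and \emph{medium} otherwise.

\begin{algorithm}[t]
\caption{One trial for the guess $k$}
\label{alg:main}
\DontPrintSemicolon
\SetAlgoNoEnd
\KwIn{a dynamic stream defining $G$, and a guess $k$}
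\KwOut{an estimate of the value of a split}
\smallskip
$\theta\gets T\min\{k^{1/3},n^{1/7}\}$, \ $\gamma\gets1/(CT\log n)$\;
$a\gets1$ if $k$ is medium, and $a\gets\min\{1,CT^5\sqrt{\theta/k}\}$ otherwise\;
$\Delta_i\gets\gamma\sqrt{ka/2^i}$ for $i\ge0$, \ $L\gets\min\{i:\Delta_i<1/2\}$\;
\gray{\tcp{Before the stream: choose candidates without knowing their classes}}
if $k$ is large, hash the vertices into $\lceil\max\{k,n^{5/7}\}\rceil$ \emph{groups}; otherwise each vertex is a group\;
let $A$ and $B$ be the unions of two independent rate-$a$ samples of the groups\;
$A_0\gets A$; for $i<L$, let $A_{i+1}$ be the intersection of $A_i$ with a fresh vertex sample of rate $1/2$\;
\gray{\tcp{During the stream: maintain the sketches of Lemmas~\ref{lem:small} and~\ref{lem:large}}}
\gray{\tcp{After the stream: classify, filter, and rescale}}
decode $X\cap(A\cup B)$\label{ln:X}\;
decode the number $N$ of pairs $(u,v)\in A\times B$ that are edges of $G-X$\label{ln:N}\;
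decode $\tilde d_i(v)=d'_v\pm\Delta_i$ for all $i\le L$ and $v\in A_i\setminus X$\label{ln:d}\;
round $\tilde d_L$ to obtain $y_v$ for all $v\in A_L\setminus X$\;
$\tilde y_i(v)\gets(\tilde d_i(v)-\Delta_i-D)_+$; \ $\sigma_i(v)\gets-1$ if $v\in A_{i+1}$, and $+1$ otherwise\;
$\widehat Y\gets2^L\sum_{v\in A_L\setminus X}y_v+\sum_{i<L}2^i\sum_{v\in A_i\setminus X}\sigma_i(v)\tilde y_i(v)$\;
\Return $N/(2a^2)+(D|X\cap A|-\widehat Y)/a$, or $0$ if decoding reported a failure\;
\end{algorithm}

\head{The Ideas and Algorithm Descriptions.}
The statistic $Q$ is a difference of two terms that may both be far larger than $k$. McGregor's method estimates it from degree information alone in space $\tO(k+n/k)$, which is affordable exactly when $k$ is medium.

For the other guesses we remove the main source of the cancellation. We put the vertices of degree above roughly $\theta$ into $X$. Only $O(k\theta)$ edges remain, and their number can be estimated within $\eta k$ by sampling both endpoints at rate $a\approx\sqrt{\theta/k}$. With several passes we could classify first and then collect the remaining edges. In one pass we follow~\cite{LZ26}: we sketch all candidate edges in $A\times B$, separately sketch what is needed to classify $A\cup B$, and filter at the end.

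When $k$ is small, we classify a vertex by its number of neighbors in a witness set of rate about $1/\theta$. Sketching the edges between samples of rates $a'$ and $b'$ costs about $k^2a'b'$. The candidates thus cost $k^2a^2$ and the witnesses cost $k^2a/\theta$. Both equal $k^{4/3}$ at $\theta=k^{1/3}$, and $k^{4/3}$ meets $n/k$ at $n^{4/7}$.

When $k$ is large, CountSketch is a cheaper classifier. We run it separately in each group and sample whole groups, so that the class of a vertex does not depend on which vertices were sampled.

\head{The Analysis.}
The rest of this section proves the following theorem.

\begin{theorem}
\label{thm:upper}
For any $\eps\in(0,1)$, there is a one-pass dynamic streaming algorithm that uses $\tO(n^{4/7})$ space and w.h.p.\ outputs an $(\alpha+2)(1+\eps)$-approximation of $\mu$. The algorithm is a linear sketch.
\end{theorem}

In the next five lemmas we assume $\mu\le k$. The first three show how to implement Lines~\ref{ln:X}--\ref{ln:d}. In both implementations, the split is independent of the samples that define $A$, $B$, and $A_1,\dots,A_L$. Also, $\tilde d_i$ does not depend on the samples that define the levels after $i$.

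\begin{lemma}
\label{lem:rect}
Let $A'$ and $B'$ be vertex samples of rates $a'$ and $b'$. A linear sketch of size $\tO((a'k+1)(b'k+1))$ w.h.p.\ outputs a set of edges of $G$ that contains every edge $(u,v)\in A'\times B'$ with $d_u,d_v\le200Tk$.
\end{lemma}

\begin{proof}
For some $p=\tO(a'k+1)$, w.h.p.\ $A'$ contains at most $p$ vertices of the cover and at most $p$ neighbors of each vertex of degree at most $200Tk$. The same holds for $B'$ with some $q=\tO(b'k+1)$. Hash $A'$ into $8p$ buckets and $B'$ into $8q$ buckets. For each pair of buckets, keep a $1$-sparse recovery sketch of the edges between them.

Fix an edge $(u,v)$ as in the statement. Suppose that another edge falls in the same pair of buckets. It either shares $u$, shares $v$, or has an endpoint in the cover. So either $u$ collides with another cover vertex or another neighbor of $v$, or $v$ collides with another cover vertex or another neighbor of $u$. This has probability at most $4/8$. Hence $O(\log n)$ independent repetitions recover all the required edges w.h.p.
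\end{proof}

\begin{lemma}
\label{lem:small}
If $k$ is small, a linear sketch of size $\tO(k^{4/3})$ w.h.p.\ implements Lines~\ref{ln:X}--\ref{ln:d} for a split with $d'_v\le3\theta$ for all $v\notin X$.
\end{lemma}

\begin{proof}
We first find the vertices that Lemma~\ref{lem:rect} cannot handle. Take a sample of rate $1/(20Tk)$. Apply $2k$-sparse recovery to the vector that gives, for each vertex, its number of neighbors in the sample. The trial \emph{votes} for $u$ if recovery succeeds and the entry of $u$ is positive.

With probability at least $0.9$ the sample misses the cover, and then the vector is supported on the cover. By Chebyshev's inequality, a vertex of degree at least $200Tk$ gets a vote with probability at least $0.8$. A vertex of degree below $Tk$ gets one with probability at most $0.05$. Let $X_0$ be the set of vertices that get a majority in $O(\log n)$ trials. W.h.p., $X_0$ contains all vertices of the first kind and none of the second. This step uses $\tO(k)$ space.

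Let $G'=G-X_0$ and $d'_v=\deg_{G'}(v)$. Since $X_0$ is known, Lemma~\ref{lem:rect} now gives exactly the edges of $G'$ between any two samples.

Draw a witness set $W$ of rate $b=\min\{1,C\log n/\theta\}$. Let $X$ consist of $X_0$ and all vertices with more than $2b\theta$ neighbors in $W$ in the graph $G'$. W.h.p., $d'_v>\theta\ge T$ on $X\setminus X_0$ and $d'_v\le3\theta$ outside $X$. So $(X,d')$ is a split. We apply Lemma~\ref{lem:rect} to $A\times W$, $B\times W$, and $A\times B$. As $ak=\tO(k^{2/3})$ and $bk=\tO(k^{2/3})$, this implements Lines~\ref{ln:X} and~\ref{ln:N} in $\tO(k^{4/3})$ space.

For level $i$, draw a fresh witness set $W_i$ of rate
\[
b_i=\min\{1,\ C\log n\cdot(\theta/\Delta_i^2+1/\theta)\}.
\]
Let $\tilde d_i(v)$ be $1/b_i$ times the number of $G'$-neighbors of $v$ in $W_i$. This is exact if $b_i=1$. Otherwise, for $v\notin X$ its error is w.h.p.\ $O(\sqrt{\theta\log n/b_i}+\log n/b_i)\le\Delta_i$. The sample $A_i$ has rate $a/2^i=\Delta_i^2/(\gamma^2k)$. Sketching $A_i\times W_i$ therefore costs
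\[
\tO\big((\Delta_i^2+1)(b_ik+1)\big)=\tO(k\theta+\Delta_0^2k/\theta+k)=\tO(k^{4/3}).\qedhere
\]
\end{proof}

\begin{lemma}
\label{lem:large}
If $k$ is medium or large, a linear sketch of size $\tO(n^{4/7})$ implements Lines~\ref{ln:X}--\ref{ln:d} with probability at least $0.9$, for a split with $d'_v=d_v$. If $k$ is large, then w.h.p.\ $d_v\le3\theta$ for all $v\notin X$.
\end{lemma}

\begin{proof}
For Line~\ref{ln:d}, apply CountSketch of width $w=\tO(ak+n/k)$ to the degrees of the vertices of $A_i$. With probability at least $0.98$, at every level both $|A_i|$ and $|A_i\cap H|$ are at most $100(L+1)$ times their expectations. By~\eqref{eq:H} we may then assume $w\ge|A_i\cap H|$. The error is at most $D\sqrt{|A_i|/w}$, which is at most $\Delta_i$ because $\E|A_i|=na/2^i$. For medium $k$ we have $w=\tO(k+n/k)$, and for large $k$ we have $w=\tO(\sqrt{k\theta}+n/k)$. Both are $\tO(n^{4/7})$.

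If $k$ is medium, take $X=\emptyset$. Then $N=2m$ is maintained by a counter.

Let $k$ be large. W.h.p.\ each group has $\tO(n^{2/7})$ vertices, of which $\tO(1)$ lie in $H$. A CountSketch of width $\tO(1)$ for a group therefore estimates its degrees within $\theta$ w.h.p. We use the same hash functions for all groups, and let $X$ be the set of vertices whose estimate exceeds $2\theta$. Then $d_v>\theta\ge T$ on $X$ and $d_v\le3\theta$ outside $X$.

This defines $X$ on all vertices, but we keep counters only for the groups in $A\cup B$. Their expected number is
\[
O\big(a\max\{k,n^{5/7}\}\big)=\tO\big(\sqrt{k\theta}+n^{5/7}\sqrt{\theta/k}\big)=\tO(n^{4/7}).
\]
The expected number of edges in $A\times B$ is at most $2\alpha na^2=\tO(n\theta/k)=\tO(n^{4/7})$. We obtain these edges by sparse recovery and discard those that meet $X$. Allowing $100$ times each of the two expected bounds adds at most $0.02$ to the failure probability.
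\end{proof}

We next bound the two errors of the estimate. Let
\[
S^\circ=\frac{N}{2a^2}+\frac1a\Big(D|X\cap A|-\sum_{v\in A\setminus X}y_v\Big).
\]

\begin{lemma}
\label{lem:sampling}
With probability at least $0.98$, we have $|S^\circ-S|\le\eta k/2$.
\end{lemma}

\begin{proof}
If $a=1$, then $S^\circ=S$. Otherwise $k$ is small or large. Condition on the groups and on the split, with $d'_v\le3\theta$ outside $X$. Then $\E[S^\circ]=S$.

For small $k$, let $E_0$ be the edge set of $G-X$. For large $k$, let it be the set of edges between vertices of degree at most $3\theta$. In both cases $E_0$ contains the edges of $G-X$, has maximum degree at most $3\theta$, and does not depend on the groups. Each of its edges meets the cover, so it gives $M\le12k\theta$ ordered pairs.

For groups $I$ and $J$, let $N_{IJ}$ count these pairs in $I\times J$. Let $N_I=\sum_JN_{IJ}$ and $h_I=|H\cap I|$. The vertex terms of $S^\circ$ vanish outside $H$ and are at most $3\theta$ in absolute value. Since $A$ and $B$ are independent and each samples groups pairwise independently, the conditional variance of $S^\circ$ is
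\[
O\Big(\frac1{a^2}\sum_{I,J}N_{IJ}^2+\frac1a\sum_IN_I^2+\frac{\theta^2}a\sum_Ih_I^2\Big).
\]

Two distinct vertices share a group with probability at most $1/k$. For two different pairs of distinct vertices, both pairs do so with probability at most $1/k^2$. Taking expectations over the groups gives
\begin{align*}
\E\sum N_{IJ}^2&\le2M+6\theta M/k+M^2/k^2=O(Tk\theta),\\
\E\sum N_I^2&\le3\theta M+M^2/k=O(k\theta^2),\\
\E\sum h_I^2&\le|H|+|H|^2/k=O(Tk).
\end{align*}
Since $\theta^3\le T^3k$, the expected variance is $O(Tk\theta/a^2+Tk\theta^2/a)=O(k^2/(CT^{5/2}))$. This is at most $\eta^2k^2/400$, and Chebyshev's inequality completes the proof.
\end{proof}

\begin{lemma}
\label{lem:levels}
The probability that Lines~\ref{ln:X}--\ref{ln:d} are correct and the output differs from $S^\circ$ by more than $\eta k/2$ is at most $0.01$.
\end{lemma}

\begin{proof}
Write $y(A_i)=\sum_{v\in A_i\setminus X}y_v$. Then $y(A_i)=2y(A_{i+1})+\sum_{v\in A_i\setminus X}\sigma_i(v)y_v$. Unrolling this identity shows that $S^\circ$ minus the output equals
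\[
\sum_{i<L}R_i,\qquad\text{where}\quad R_i=\frac{2^i}a\sum_{v\in A_i\setminus X}\sigma_i(v)\big(\tilde y_i(v)-y_v\big).
\]
Redefine $R_i=0$ if some estimate at level $i$ is incorrect. This event does not depend on $\sigma_i$.

Correct estimates satisfy $\max\{0,y_v-2\Delta_i\}\le\tilde y_i(v)\le y_v$, so only vertices of $H$ contribute to $R_i$. The signs are unbiased and pairwise independent. Hence
\[
\E[R_i^2]\le\frac{4^i}{a^2}\cdot4\Delta_i^2\cdot\frac{a|H|}{2^i}=4\gamma^2k|H| .
\]
As $L=O(\log n)$, we get $\E[(\sum_iR_i)^2]\le4L^2\gamma^2k|H|\le\eta^2k^2/400$. Markov's inequality gives the claim.
\end{proof}

We now prove Theorem~\ref{thm:upper}. If $m=0$, we output $0$. Otherwise, let $\widehat S_k$ be the median of $O(\log n)$ independent trials for the guess $k$. By Lemmas~\ref{lem:split} and~\ref{lem:small}--\ref{lem:levels}, w.h.p.\ every guess $k\ge\mu$ satisfies
\[
\mu-\eta k\le\widehat S_k\le(\alpha+2)(1+\eta)\mu+\eta k .
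\]
Let $k^*$ be the largest guess with $\widehat S_k\ge k/4$. The guess in $[\mu,2\mu)$ has this property, so $k^*\ge\mu$. The upper inequality then gives $k^*\le6(\alpha+2)\mu$. We output $\widehat S_{k^*}+\eta k^*$, which lies between $\mu$ and $(\alpha+2)(1+13\eta)\mu$. Each trial uses $\tO(n^{4/7})$ space regardless of $\mu$. \qed

\section{Lower Bounds}
\label{sec:lb}

This section proves that the exponent $4/7$ is optimal for linear sketches.

\begin{theorem}
\label{thm:lower}
Let $1\le c\le n^{1/15}$. Any linear sketch that gives a $c$-approximation of $\mu$ with probability at least $2/3$ on every $n$-vertex forest has size $\Omega\big(n^{4/7}/(c^2\log^{11}n)\big)$.
\end{theorem}

All $\GG$-valued random variables below have finite support. We identify the law of such a variable $Z$ with an element $[Z]$ of the group algebra $\mathbb R[\GG]$. The product is convolution, and $\norm\cdot$ is the $\ell_1$ norm, which is submultiplicative. For $x\in\GG$, let $\nabla_x=[x]-[0]$. Thus $\norm{\nabla_x[Z]}$ is the $\ell_1$ distance between the laws of $Z+x$ and $Z$. It cannot increase when an independent term is added to $Z$.

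We write $\Ent$ and $\Inf$ for entropy and mutual information in bits, and $h$ for the Hellinger distance, with $h^2(P,P')=1-\sum_z\sqrt{P(z)P'(z)}$. We use four standard facts.
\begin{itemize}
\item[(F1)] If $Z,a,b$ are independent, then
\[
\Inf(a;b\mid Z+a+b)=\Ent(Z+a)+\Ent(Z+b)-\Ent(Z)-\Ent(Z+a+b).
\]
Hence the entropy of a sum of independent terms is a monotone submodular function of the set of terms~\cite{KV83}.
\item[(F2)] If $\xi$ is an independent fair bit, then $\Ent(Z+\xi x)-\Ent(Z)=\Inf(\xi;Z+\xi x)\ge h^2(Z,Z+x)$~\cite{BJKS04}. By the triangle inequality for $h$, we also have $\norm{\nabla_{jx}[Z]}\le2\sqrt2\,j\,h(Z,Z+x)$ for integers $j\ge0$.
\item[(F3)] If $g$ is a function of independent variables $\omega_1,\omega_2,\dots$, then $\sum_i\Var(\E[g\mid\omega_i])\le\Var(g)$.
\item[(F4)] A real polynomial $P$ of degree less than $\ell$ satisfies $P(0)^2\le(\ell^2/b)\int_0^bP^2$ for every $b>0$. This follows by expanding $P$ in Legendre polynomials.
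\end{itemize}

We also need three lemmas about shifts. The first says that if each of two nearly unrelated noise terms hides a shift, then the shift is hidden without either of them.

\begin{lemma}
\label{lem:glue}
For independent $Z,a,b$ and any $x\in\GG$,
\[
\norm{\nabla_x[Z]}\le2\norm{\nabla_x[Z+a]}+\norm{\nabla_x[Z+b]}+3\sqrt{\Inf(a;b\mid Z+a+b)} .
\]
\end{lemma}

\begin{proof}
Let $R=Z+a+b$. Let $P$ and $P'$ be the laws of $(a,b,R)$ and $(a,b,R+x)$, so that $\norm{P-P'}=\norm{\nabla_x[Z]}$. Define $\bar P(a,b,r)=P(a,r)P(b\mid r)$, and define $\bar P'$ from $P'$ in the same way. By Pinsker's inequality, $\norm{P-\bar P}=\norm{P'-\bar P'}\le\sqrt{2\Inf(a;b\mid R)}$.

Using subscripts for marginals, we have
\begin{align*}
\norm{\bar P-\bar P'}&\le\norm{P_{ar}-P'_{ar}}+\sum_{r,b}P'(r)\,|P(b\mid r)-P'(b\mid r)|\\
&\le\norm{P_{ar}-P'_{ar}}+\norm{P_{br}-P'_{br}}+\norm{P_r-P'_r}.
\end{align*}
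The first term equals $\norm{\nabla_x[Z+b]}$. Each of the other two is at most $\norm{\nabla_x[Z+a]}$.
\end{proof}

\begin{lemma}
\label{lem:amplify}
Let $Z_1,\dots,Z_\ell$ be independent, and suppose $\norm{\nabla_{jx}[Z_r]}\le1/2$ for all $r$ and all $0\le j<M$. Then $\norm{\nabla_x[Z_1+\dots+Z_\ell]}\le4/M+2^{1-\ell}$.
\end{lemma}

\begin{proof}
Let $\pi=\frac1M\sum_{j<M}[jx]$ and $\nu_r=[Z_r]-[Z_r]\pi$. Then $\norm{\nu_r}\le1/2$ and $\norm{\nabla_x\pi}\le2/M$. Multiply the identity
\[
[Z_1]\cdots[Z_\ell]=\nu_1\cdots\nu_\ell+\sum_{r=1}^\ell\nu_1\cdots\nu_{r-1}\,\pi\,[Z_r]\cdots[Z_\ell]
\]
by $\nabla_x$ and take norms.
\end{proof}

\begin{lemma}
\label{lem:glaeser}
Suppose $\norm{\nabla_x^2[Y]}\le w^2$, and let $g:\GG\to[-1,1]$ satisfy $\E[g(Y)^2]=\beta^2$. Then
\[
|\E g(Y+x)-\E g(Y)|\le4w(\beta\ln n+1/n)+2w^2 .
\]
\end{lemma}

\begin{proof}
For a set $\mathcal A\subseteq\GG$, let $P(j)=\Pr[Y+jx\in\mathcal A]$ and $d=P(1)-P(0)$. The second differences of $P$ are at most $w^2$ in absolute value. Thus $0\le P(\pm j)\le P(0)\pm jd+w^2j^2$ for $j\ge1$, and so $|d|\le P(0)/j+w^2j$. Taking $j=\max\{1,\lceil\sqrt{P(0)}/w\rceil\}$, or $j\to\infty$ if $w=0$, gives $|d|\le2w\sqrt{P(0)}+w^2$.

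Apply this to the sets $\{g>z\}$ and $\{g<-z\}$, each of which has probability at most $\min\{1,\beta^2/z^2\}$ under $Y$. Integrating over $z\in(0,1)$ proves the lemma.
\end{proof}

\subsection{The Hard Distribution}

Assume $n$ is large, and set
\[
\ell=\lceil\log_2n\rceil,\qquad\kappa=2\lceil n^{3/7}\rceil,\qquad\lambda=\Big\lfloor\frac n{16\ell^2\kappa}\Big\rfloor,\qquad K=\lceil4c\ell^2\kappa\rceil+1 .
\]
Divide the vertices evenly into a left side and a right side. A \emph{row slot} consists of a center on the left and a block of $\lambda$ vertices on the right. A \emph{column slot} is its mirror image. To \emph{fill} a slot at density $p$ is to join its center to each vertex of its block independently with probability $p$.

For $0\le t\le K$, the distribution $\mathcal D_t$ places the following objects uniformly at random on disjoint vertex sets.
\begin{enumerate}
\item \emph{Dense slots.} There are $\ell$ \emph{batches}, each consisting of $\ell$ \emph{layers}. Each layer has $\kappa$ row slots and $\kappa$ column slots, filled at density $1/2$.
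\item \emph{Graded slots.} There are $\kappa-1$ row slots and $\kappa-1$ column slots, each filled at its own independent random density $p$. With probability $1/2$ we take $p=0$, and with probability $1/4$ we take $p=1/2$. Otherwise $\ln p$ is uniform subject to $p\in[1/n,1/2]$.
\item \emph{Isolated edges.} There are $t$ of them.
\end{enumerate}
A \emph{placement} specifies where these objects are, but not the densities or fillings. The objects use at most half of each side.

Every resulting graph is a star forest. Under $\mathcal D_0$ we have $c\mu\le4c\ell^2\kappa<K$, and under $\mathcal D_K$ we have $\mu\ge K$. By averaging, a sketch as in Theorem~\ref{thm:lower} yields a fixed map $\phi$ of size $s$ and a function $f:\GG\to[0,1]$ with
\begin{equation}
\label{eq:adv}
\E_{\mathcal D_K}f(\phi(G))-\E_{\mathcal D_0}f(\phi(G))\ge1/3 .
\end{equation}
We will contradict~\eqref{eq:adv} under the assumption
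\begin{equation}
\label{eq:assume}
s\le\frac{\zeta n^{4/7}}{C\ell^4},\qquad\text{where}\quad\zeta=\frac1{Cc^2\ell^7}.
\end{equation}

The two kinds of slots correspond to the two costs in the algorithm. The dense slots let the sketch see only an $s/\kappa^2$ fraction of the possible edges clearly. They also blur the remaining edges enough to defeat degree-based estimation. The graded slots then hide a clearly seen edge: it could be the only seen edge of a large star, unless both of its endpoints are closely observed. The next two subsections make these statements precise.

\subsection{Most Edges Are Nearly Invisible}

Given the placement of the dense slots, let $U$ and $V$ be the unused left and right vertices. Let $Z^{(1)},\dots,Z^{(\ell)}$ be the sketches of the batches; they are independent given the placement. For $e\in U\times V$, define
\[
w(e)=\max_{1\le g\le\ell}\norm{\nabla_{\phi(e)}[Z^{(g)}]}\in[0,2].
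\]
Call the placement \emph{good} if there is a set $\Vis\subseteq U\times V$ of \emph{visible} pairs such that a uniform $e\in U\times V$ satisfies
\begin{equation}
\label{eq:good}
\Pr[e\in\Vis]\le\zeta\kappa^{-2/3}\qquad\text{and}\qquad\E\big[w(e)^2\,\one\{e\notin\Vis\}\big]\le\zeta/\kappa .
\end{equation}

\begin{lemma}
\label{lem:visible}
Under~\eqref{eq:assume}, the placement of the dense slots is good with probability at least $0.9$.
\end{lemma}

\begin{proof}
For $0\le i,j\le\kappa$, place $i$ row slots and $j$ column slots at random and fill them at density $1/2$. Let $\Psi(i,j)\in[0,s]$ be the entropy of their sketch conditioned on the placement. By (F1) and symmetry, $\Psi$ is nondecreasing and concave in each argument. The quantities
\[
\Psi(i+1,j)+\Psi(i,j+1)-\Psi(i,j)-\Psi(i+1,j+1)
\]
are nonnegative. Their sum over $\kappa/2\le i,j<\kappa$ telescopes to at most $s$. Fix $(i,j)$ in this range for which the quantity is at most $4s/\kappa^2$. By concavity, both first differences of $\Psi$ at $(i,j)$ are at most $2s/\kappa$.

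Fix a layer $r$, and let $Z$ be the sketch of its first $i$ row slots and first $j$ column slots. Draw $e=(u,v)\in U\times V$ uniformly and let $x=\phi(e)$. For the analysis, add a row slot with center $u$ and a uniform block in $V\setminus\{v\}$. Add also a column slot with center $v$ and a uniform block in $U\setminus\{u\}$. Let $a$ and $b$ be the sketches of these two slots, filled at density $1/2$. Given all placements, put
\[
I=\Inf(a;b\mid Z+a+b),\qquad h_a=h(Z+a,Z+a+x),\qquad h_b=h(Z+b,Z+b+x).
\]

The $i+j+2$ slots are placed uniformly, so (F1) gives $\E[I]\le4s/\kappa^2$. Next, regard $v$ as a $(\lambda+1)$-st vertex of the block of $u$, joined to $u$ with probability $1/2$. These $\lambda+1$ vertices are exchangeable. By submodularity, the expected entropy added by the last one is at most $1/\lambda$ times the expected entropy added by the first $\lambda$. Hence (F2) gives $\E[h_a^2]\le2s/(\kappa\lambda)$. The same bound holds for $h_b$.

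Let $I_r(e)$ and $h_r(e)$ be the averages of $I$ and $h_a+h_b$ over the two added blocks. The sketch $Z_r$ of the whole layer has $Z$ as an independent summand. By Lemma~\ref{lem:glue}, (F2), and Jensen's inequality,
\[
\norm{\nabla_{qx}[Z_r]}\le6q\,h_r(e)+3\sqrt{I_r(e)}\qquad\text{for all integers }q\ge0 .
\]

Declare $e$ visible if $I_r(e)>1/144$ for some layer $r$. Otherwise, with $\bar h=\max_rh_r(e)$, the right side is at most $1/2$ for all $q\le1/(24\bar h)$. Lemma~\ref{lem:amplify}, applied to each batch, gives $w(e)\le96\bar h+2/n$.

There are $\ell^2$ layers and $\kappa\lambda=\Theta(n/\ell^2)$. Over a random placement, the two quantities in~\eqref{eq:good} therefore have expectations $O(\ell^2s/\kappa^2)$ and $O(\ell^4s/n+1/n^2)$. The lemma follows from~\eqref{eq:assume} and Markov's inequality.
\end{proof}

\subsection{Adding One Isolated Edge}

Fix a good placement of the dense slots, and condition on it throughout this subsection. Let $P_t$ be the conditional expectation of $f(\phi(G))$ under $\mathcal D_t$. We bound $P_{t+1}-P_t$ for a fixed $t<K$.

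Draw the rest of the placement of $\mathcal D_t$, together with one \emph{extra} graded row slot with center $u$ and block $B$. Choose $v\in B$ uniformly, and let $e=(u,v)$ and $x=\phi(e)$. Then $e$ is uniform in $U\times V$. Given all these placements, define the following.
\begin{itemize}
\item $Z$ is the sketch of the graph from $\mathcal D_t$, without the extra slot. Write $Z=Y+Y'$, where $Y'$ is the part contributed by the $\kappa-1$ graded row slots.
\item $a_p$ is the sketch of the star that joins $u$ to each vertex of $B\setminus\{v\}$ with probability $p$.
\item $F(p)=\E[f(Z+a_p+x)-f(Z+a_p)]$.
\item $\psi(z)=\E f(z+Y')$, and $g_a(z)=\psi(z+a)-\psi(z)$ for $a\in\GG$.
\end{itemize}
The edge $e$ is distributed as one more isolated edge. Hence $P_{t+1}-P_t=\E[F(0)]$, where the expectation is over the placements and $v$.

\begin{lemma}
\label{lem:energy}
With $\mathcal E=\int_0^{1/2}F(p)^2\,dp$, we have
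\[
\E[\mathcal E]\le\frac{3\ell}{\kappa\lambda},\qquad\E[F(1/2)^2]\le\frac4{\kappa\lambda},\qquad\E\big[g_{a_{1/2}}(Y)^2\big]\le\frac4\kappa .
\]
\end{lemma}

\begin{proof}
Including the extra slot, there are $\kappa$ graded row slots. Their fillings are independent given the placement, and the placement is symmetric in these slots. For each value of $Y$, apply (F3) to $f$ evaluated at $Y$ plus the sketches of all $\kappa$ slots. Since the variance of $f$ is at most $1/4$, symmetry gives
\begin{equation}
\label{eq:bessel}
\E\big[\Var_\omega\,\psi(Y+\phi(\omega))\big]\le\frac1{4\kappa},
\end{equation}
where $\omega$ is the filling of the extra slot.

By Jensen's inequality, the same bound holds for the variance of $\Phi(\omega)=\E_Y\psi(Y+\phi(\omega))$. Given the density $p$, apply (F3) to the $\lambda$ possible edges of the slot. This gives $\Var(\Phi\mid p)\ge p(1-p)\lambda\,\E_v[F(p)^2]$. The law of $p$ has density at least $1/(4\ell p)$ on $[1/n,1/2]$ and an atom of mass $1/4$ at $1/2$. The first two bounds follow; the interval $[0,1/n]$ contributes at most $1/n\le1/(\kappa\lambda)$ to $\mathcal E$.

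For the third bound, write the variance in~\eqref{eq:bessel} as half the mean squared difference between two independent fillings. With probability $1/8$, one of them has $p=0$ and the other has $p=1/2$ and omits $v$. Hence the left side of~\eqref{eq:bessel} is at least $\E[g_{a_{1/2}}(Y)^2]/16$.
\end{proof}

\begin{lemma}
\label{lem:invisible}
$\E\big[|F(0)|\,\one\{e\notin\Vis\}\big]=O(\ell\sqrt\zeta/\kappa+\ell/\sqrt n)$.
\end{lemma}

\begin{proof}
By definition,
\[
F(1/2)-F(0)=\E\big[g_{a_{1/2}}(Y+x)-g_{a_{1/2}}(Y)\big].
\]
The variable $Y$ has two batches as independent summands, so $\norm{\nabla_x^2[Y]}\le w(e)^2$. Apply Lemma~\ref{lem:glaeser} for each value of $a_{1/2}$. Then use the Cauchy--Schwarz inequality with~\eqref{eq:good} and Lemma~\ref{lem:energy}. The expectation in the statement is at most
\[
\frac2{\sqrt{\kappa\lambda}}+4\sqrt{\frac\zeta\kappa}\Big(\frac{2\ln n}{\sqrt\kappa}+\frac1n\Big)+\frac{2\zeta}\kappa .\qedhere
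\]
\end{proof}

\begin{lemma}
\label{lem:seen}
$\E\big[|F(0)|\,\one\{e\in\Vis\}\big]=O(\ell^{3/2}\sqrt\zeta/\kappa+1/n)$.
\end{lemma}

\begin{proof}
Let $\Lambda=\sum_{v'\in B\setminus\{v\}}w(u,v')$. The polynomial $F(p)$ is the integral of $f$ against the signed measure
\[
\nabla_x\,[Z]\prod_{v'\in B\setminus\{v\}}\big([0]+p\nabla_{\phi(u,v')}\big).
\]
Its $\ell$-th derivative is a sum over ordered $\ell$-tuples of distinct vertices $v'$. In each term, pair the $\ell$ factors $\nabla_{\phi(u,v')}$ with the $\ell$ batches in $Z$. This gives $|F^{(\ell)}(p)|\le2\Lambda^\ell$ on $[0,1]$.

On the interval $[0,1/(2+\Lambda)]$, the function $F$ is therefore within $2/\ell!$ of its Taylor polynomial of degree $\ell-1$ at $0$. By (F4),
\begin{equation}
\label{eq:extrapolate}
|F(0)|\le\ell\sqrt{(2+\Lambda)\,\mathcal E}+1/n .
\end{equation}

Let $\delta_u$ be the average of $w(u,\cdot)$ over $V$, and let $\delta_v$ be the average of $w(\cdot,v)$ over $U$. Then $\E[\Lambda\mid e]\le\lambda\delta_u$. We use~\eqref{eq:extrapolate} when $\delta_u\le\delta_v$. Otherwise we use its mirror image, obtained from an extra column slot; this is legitimate because $F(0)$ depends only on $e$ and the placement of $\mathcal D_t$. The Cauchy--Schwarz inequality and Lemma~\ref{lem:energy} give
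\begin{equation}
\label{eq:min}
\E\big[|F(0)|\,\one\{e\in\Vis\}\big]\le2\ell\sqrt{\frac{3\ell}\kappa}\cdot\sqrt{\E\Big[\Big(\frac2\lambda+\min\{\delta_u,\delta_v\}\Big)\one\{e\in\Vis\}\Big]}+\frac1n .
\end{equation}

To bound the last expectation, let $\tau=\kappa^{-1/3}$. Let $\rho_u$ be the fraction of pairs $(u,v')$ that are visible, and let $\chi_u$ be the average of $w(u,v')\one\{(u,v')\notin\Vis\}$ over $v'\in V$. Then $\delta_u\le2\rho_u+\chi_u$. If $\delta_u>\tau$, then either $\delta_u\le4\rho_u$ or $\delta_u\le2\chi_u\le4\chi_u^2/\tau$. By~\eqref{eq:good} and Jensen's inequality,
\[
\E[\delta_u\one\{\delta_u>\tau\}]\le4\zeta\kappa^{-2/3}+4\zeta/(\kappa\tau)=8\zeta\kappa^{-2/3}.
\]
The same holds for $v$. Since $u$ and $v$ are independent,
\begin{align*}
\E\big[\min\{\delta_u,\delta_v\}\one\{e\in\Vis\}\big]
&\le\tau\Pr[e\in\Vis]+\frac1\tau\,\E[\delta_u\one\{\delta_u>\tau\}]\;\E[\delta_v\one\{\delta_v>\tau\}]\\
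&\le65\zeta/\kappa .
\end{align*}
Finally, $(2/\lambda)\Pr[e\in\Vis]\le\zeta/\kappa$. Substituting these bounds into~\eqref{eq:min} proves the lemma.
\end{proof}

We now prove Theorem~\ref{thm:lower}. Sum Lemmas~\ref{lem:invisible} and~\ref{lem:seen} over the $K=O(c\ell^2\kappa)$ values of $t$. For every good placement of the dense slots,
\[
|P_K-P_0|=O\big(c\ell^{7/2}\sqrt\zeta+c\ell^3n^{-1/14}\big)\le0.1,
\]
by the choice of $\zeta$ and because $c\le n^{1/15}$. By Lemma~\ref{lem:visible}, the other placements have total probability at most $0.1$. The left side of~\eqref{eq:adv} is thus at most $0.2$, a contradiction. Hence~\eqref{eq:assume} fails, and $s=\Omega\big(n^{4/7}/(c^2\ell^{11})\big)$. \qed

\section{Concluding Remarks}
\label{sec:conclude}

For every fixed $\alpha$ and every fixed ratio greater than $\alpha+2$, the optimal size of a linear sketch for the matching size is $n^{4/7}$, up to polylogarithmic factors. We have not optimized the dependence on $\alpha$, $\eps$, or $\log n$. Two further questions remain. Does the lower bound hold for arbitrary algorithms when the stream is short and every intermediate graph is simple? And what is the optimal exponent for two or more passes?

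\end{document}
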